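\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Shape of a Molecule in a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a sufficiently strong homogeneous magnetic field every neutral molecule, positive molecular ion and singly charged negative molecular ion is bound in the Born--Oppenheimer approximation, and at equilibrium all of its nuclei lie exactly on one field line. The order of the nuclei determines the equilibrium up to translation. The bond lengths are of order $(\ln B)^{-3/2}$, and their limiting ratios are found by minimizing an explicit function.
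\end{abstract}
\maketitle

\section{Introduction}

\noindent The subject of this paper is a molecule with any number of non-relativistic electrons and clamped nuclei in a homogeneous magnetic field. In 1971 Kadomtsev and Kudryavtsev \cite{KK} and Ruderman \cite{Ru} predicted that in the field of a neutron star atoms join into straight chains along the field lines. Most calculations have since taken this geometry as their input \cite{Lai}. Where the nuclei have been allowed to leave the field line, the numerical evidence supports the prediction in strong fields \cite{TL} but not in moderate ones: near one atomic unit the triplet state of $\mathrm{H}_2$ prefers to lie across the field \cite{LTHH},\cite{HB}.

Rigorous work on such molecules goes back to Lieb, Solovej and Yngvason \cite{LSY}. They showed in 1994 that the binding energy is comparable to the total energy when the nuclear charge $Z$ and $B/Z^3$ both tend to infinity. At that precision a molecule cannot be distinguished from the united atom. For atoms of fixed charge Baumgartner, Solovej and Yngvason found the leading term of the energy \cite{BSY}, and Brummelhuis and Duclos derived effective Hamiltonians at fixed angular momentum \cite{BD}. The closest earlier work is that of Benguria et al. \cite{BBDP},\cite{BBDPV}, who obtained the asymptotic bond length of the one-electron ion $\mathrm{H}_2^+$ with both nuclei placed on a field line beforehand. To my knowledge it has not been proved for any molecule that the nuclei choose such a position.

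Here the prediction is proved for every neutral molecule, every positive ion and every singly charged negative ion. The energy is minimized over all positions of the nuclei in space, and above a finite field strength the minimizers are exactly straight and exactly parallel to the field. Their bond lengths and their uniqueness are determined as well. The method starts from Ghanta's treatment of the polaron hydrogenic atom \cite{Gh}, in which a delta-function problem with a unique minimizer yields the pointwise limit of the electron density. In a molecule the density at the nuclei supplies the force that holds them on the line.

\section{Model and Main Result}

\noindent There are $N\geq1$ electrons and $K\geq2$ nuclei, with charges $Z_1,\dots,Z_K>0$, at distinct points $R=(R_1,\dots,R_K)$ of $\R^3$. The Hamiltonian is
\begin{align*}
\mathbb{H}(B,R):={}&\sum_{i=1}^N\Big(\big[\sigma_i\cdot(-i\nabla_i+A(x_i))\big]^2-\sum_{k=1}^K\frac{Z_k}{|x_i-R_k|}\Big)\\
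&+\sum_{i<j}\frac1{|x_i-x_j|}+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}
\end{align*}
on $\bigwedge^NL^2(\R^3;\C^2)$, where $\sigma$ is the vector of Pauli matrices and $A(x)=\frac B2(-x_2,x_1,0)$. The energies of interest are
\begin{equation}\label{eq:E}
E(B,R):=\inf\operatorname{spec}\mathbb{H}(B,R),\qquad E(B):=\inf_RE(B,R),
\end{equation}
and a minimizing $R$ is called an \emph{equilibrium}. The function $E(B,\cdot)$ is continuous by the Hardy and diamagnetic inequalities. It is invariant under a common translation of the nuclei and under the reflection $x_3\mapsto-x_3$. Throughout $Z:=\sum_kZ_k$ and $\theta_k:=Z_k/Z$, and constants $c,C>0$ may depend on $N$ and the charges.

By \cite{BSY} an atom of charge $Z$ has the energy $(\e_N+o(1))(\ln B)^2$, where $\e_0:=0$ and $\e_n$ is the bottom of the spectrum of
\[
h_n:=\sum_{i=1}^n\big(-\partial_{z_i}^2-Z\delta(z_i)\big)+\sum_{i<j}\delta(z_i-z_j).
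\]
The form domain of $h_n$ is $H^1(\R^n)$, with no symmetry imposed. The only hypothesis needed below is
\begin{equation}\label{eq:bind}
\e_N<\e_{N-1},
\end{equation}
and by Lemma \ref{lem:bind} \emph{it holds whenever $N\leq Z+1$}. Under (\ref{eq:bind}) the number $\e:=\e_N$ is a simple eigenvalue with a positive, symmetric, normalized eigenfunction $\phi$; see Lemma \ref{lem:phi}. Set
\[
p(z):=\int\phi(z,z_2,\dots,z_N)^2dz_2\cdots dz_N,\quad\alpha:=p(0),\quad\beta:=\langle\phi,\delta(z_1-z_2)\phi\rangle,
\]
with $\beta:=0$ if $N=1$, and let $\gamma:=N\alpha$. The large parameter is the positive solution $L$ of $2L^2\exp L=B$, so that $L=\ln B-2\ln\ln B+O(1)$.

Three energy scales are expected. At order $L^2$ the electrons see one nucleus of charge $Z$. Separating the nuclei by a distance $d$ along the field costs electronic energy of order $L^3d$, which balances the nuclear repulsion $1/d$ at order $L^{3/2}$. The arrangement across the field is decided only at order $L$. The balance at the second scale is described by
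\[
F(s):=\sum_{k<l}Z_kZ_l\Big(|s_k-s_l|+\frac1{|s_k-s_l|}\Big),\qquad s\in\R^K.
\]
A vector $s$ in $\R^K$ or $\C^K$ is called \emph{centered} if $\sum_kZ_ks_k=0$. For a permutation $\pi$ let $\mathcal{C}_\pi$ be the set of centered $s\in\R^K$ with $s_{\pi(1)}<\dots<s_{\pi(K)}$. On this convex set $F$ has a positive definite Hessian and diverges at the boundary and at infinity, so it has a unique minimizer $s^\pi$. Let $F_*:=\min_\pi F(s^\pi)$.

\begin{thm}\label{thm:energy}
Assume (\ref{eq:bind}). Then
\[
E(B)=\e L^2+\sqrt\gamma\,F_*L^{3/2}+O(L)\quad\text{as }B\to\infty.
\]
For large $B$ an equilibrium exists, and $E(B,R)\geq E(B)+cL^2$ whenever two nuclei are at a distance of at least $3/L$.
\end{thm}

\noindent In particular one electron binds any given collection of nuclei once the field is strong enough, as the computations for $\mathrm{H}_3^{2+}$, $\mathrm{H}_4^{3+}$ and $\mathrm{He}_2^{3+}$ in \cite{TL} suggest. The main result identifies the equilibria.

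\begin{thm}\label{thm:shape}
Assume (\ref{eq:bind}), for instance $N\leq Z+1$. There is a $B_0$ such that the following hold for $B\geq B_0$.

(i) In every equilibrium all nuclei lie on one line parallel to the field.

(ii) For each permutation $\pi$ the function $E(B,\cdot)$ has a local minimum $R^\pi(B)$, strict modulo translations, with
\[
R_k^\pi(B)=\big(0,\,0,\,\gamma^{-1/2}L^{-3/2}(s_k^\pi+o(1))\big)\quad\text{as }B\to\infty.
\]
Every equilibrium is a translate of $R^\pi(B)$ for some $\pi$ with $F(s^\pi)=F_*$.

(iii) The ground state of $\mathbb{H}(B,R^\pi(B))$ is non-degenerate, and its electron density $\rho_B$ satisfies $L^{-1}\int_{\R^2}\rho_B(x_\perp,z/L)\,dx_\perp\to Np(z)$ uniformly in $z$ as $B\to\infty$.
\end{thm}

\noindent If all charges are equal, the equilibrium is therefore unique up to translation and relabeling, and the chain is symmetric about its midpoint. A diatomic molecule has a unique equilibrium up to translation and reflection, with bond length $(1+o(1))\gamma^{-1/2}L^{-3/2}$. For $N=1$ one has $\gamma=Z/2$. The bond length of $\mathrm{H}_2^+$ is then asymptotic to $L^{-3/2}$, cf. \cite{BBDPV}, and that of $\mathrm{H}_3^{2+}$ to $\sqrt{5/12}\,L^{-3/2}$. The proof gives no numerical value for $B_0$, which depends on the molecule, and it says nothing about infinite chains.

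To describe the argument, rescale each position $x\in\R^3$ to
\[
w=\sqrt{B/2}\,(x_1-ix_2)\in\C,\qquad z=Lx_3,
\]
and denote the rescaled position of the $k$-th nucleus by $(a_k,r_k)$. Put
\[
\eps:=L\sqrt{2/B}=\exp(-L/2),\qquad v(t,z):=\frac1{L\sqrt{\eps^2t^2+z^2}}.
\]
Then $L^{-2}\mathbb{H}(B,R)$ becomes $\cH(a,r)+U(a,r)$, where
\begin{gather*}
\cH(a,r):=\eps^{-2}\cD+\mathfrak{h}(w),\qquad U(a,r):=\sum_{k<l}Z_kZ_l\,v(|a_k-a_l|,r_k-r_l),\\
\mathfrak{h}(w):=T-\sum_{i,k}Z_k\,v(|w_i-a_k|,z_i-r_k)+\sum_{i<j}v(|w_i-w_j|,z_i-z_j).
\end{gather*}
Here $T:=-\sum_i\partial_{z_i}^2$ and $\cD:=\sum_iD_i$, where $D=\Pi^2+2\sigma_3$ and $\Pi$ is the planar magnetic momentum at field strength $2$. The spectrum of $D$ is $\{0,4,8,\dots\}$, and its kernel is spanned by the functions
\[
\varphi_m(w):=(\pi m!)^{-1/2}w^m\exp(-|w|^2/2),\qquad m\geq0,
\]
with spin down. As in \cite{BSY}, $\mathfrak{h}(w)$ is regarded as an operator on $L^2(\R^N)$ depending on a parameter $w\in\C^N$. Write
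\[
\lambda(a,r):=\inf\operatorname{spec}\cH(a,r),\qquad\cE(a,r):=\lambda(a,r)+U(a,r)=L^{-2}E(B,R).
\]
By translation invariance \emph{$a$ and $r$ are always taken centered}. The diameters $|a|:=\max_{k,l}|a_k-a_l|$ and $|r|:=\max_{k,l}|r_k-r_l|$ are then norms, with $|a_k|\leq|a|$ and $|r_k|\leq|r|$. Finally let
\[
\cT_i:=\eps^{-2}D_i-\partial_{z_i}^2,\qquad\cT:=\sum_i\cT_i,\qquad\|f\|_*^2:=\|f\|^2+\langle f,\cT f\rangle,
\]
and $\ln_\pm t:=\max(\pm\ln t,0)$. A quadratic form $q$ on $H^1(\R^n)$ is said to be $\cO(\kappa)$ if $|q(f)|\leq C\kappa\|f\|_{H^1}^2$.

Following \cite{Gh}, the Coulomb potential is compared with a delta function, and the ground state of one Hamiltonian is inserted into a perturbed Hamiltonian. The perturbation here moves the nuclei onto the axis. If $\Psi$ is a normalized ground state of $\cH(a,r)$ with one-particle density $\rho$, and
\begin{equation}\label{eq:V}
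\cV(b,s):=L\int_{\C\times\R}\rho(w,z)\,v(|w-b|,z-s)\,dw\,dz,
\end{equation}
then
\begin{equation}\label{eq:key}
\begin{split}
\lambda(a,r)-\lambda(0,r)={}&\big\langle\Psi,\big(\cH(0,r)-\lambda(0,r)\big)\Psi\big\rangle\\
&+\frac1L\sum_kZ_k\big(\cV(0,r_k)-\cV(a_k,r_k)\big).
\end{split}
\end{equation}
An expansion of the energy with an additive remainder can only show that $a$ is small at equilibrium. To obtain $a=0$ every error must be a small multiple of $|a|^2/L$. The limit of $\rho$ near the nuclei shows that the part of the last sum quadratic in $a$ is positive. The linear part nearly cancels because $a$ is centered, and what remains of it is absorbed by the first term on the right through a spectral gap. Both the limit of $\rho$ and the gap come from the uniqueness of the minimizer of a limiting problem.

Sections \ref{sec:1d} and \ref{sec:2d} treat the longitudinal and transverse parts of the limiting problem. Section \ref{sec:bounds} relates them to $\cH(a,r)$. Alignment is established in Section \ref{sec:trans} as Theorem \ref{thm:align}, and convexity along the axis in Section \ref{sec:long} as Theorem \ref{thm:convex}. Theorems \ref{thm:energy} and \ref{thm:shape} are deduced in Section \ref{sec:proof}. Condition (\ref{eq:bind}) is assumed from now on.

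\section{Expanding the One-Dimensional Energy}\label{sec:1d}

\noindent Let $\e(r)$ be the bottom of the spectrum of
\[
h(r):=T-\sum_{i,k}Z_k\delta(z_i-r_k)+\sum_{i<j}\delta(z_i-z_j).
\]
Thus $h(0)=h_N$, and $\frac12T-C\leq h(r)\leq2T+C$ uniformly in $r$.

\begin{thm}\label{thm:cusp}
As $r\to0$,
\begin{equation}\label{eq:cusp}
\e(r)=\e+\gamma\sum_{k<l}Z_kZ_l|r_k-r_l|+O(|r|^2).
\end{equation}
Moreover $\e(r)\geq\e+c\min(1,|r|)$ for all $r$.
\end{thm}

\begin{proof}
Let $u_r(z):=\frac12\sum_kZ_k|z-r_k|$. Since $u_r''=\sum_kZ_k\delta(\cdot-r_k)$, integration by parts gives
\[
\langle f,h(r)f\rangle=\sum_i\int\big(|\partial_if+u_r'(z_i)f|^2-u_r'(z_i)^2|f|^2\big)+\sum_{i<j}\langle f,\delta(z_i-z_j)f\rangle.
\]
Write $f=J\chi$ with $J:=\exp\sum_i(u_0-u_r)(z_i)$ and $\|\chi\|=1$. Then $\partial_if+u_r'f=J(\partial_i\chi+u_0'\chi)$. One has $|J^2-1|\leq C|r|$, and because $r$ is centered $J=1$ outside $S:=\{\min_i|z_i|\leq|r|\}$. Hence $\|f\|^2=1+O(|r|)$ and
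\begin{equation}\label{eq:jastrow}
\langle f,(h(r)-\e)f\rangle=\langle\chi,(h_N-\e)\chi\rangle+\sum_i\int m(z_i)|\chi|^2+O\big(|r|\,\mathcal{S}(\chi)\big),
\end{equation}
where
\begin{gather*}
\mathcal{S}(\chi):=\int_S\Big(|\nabla\chi|^2+|\chi|^2+\sum_{i<j}\delta(z_i-z_j)|\chi|^2\Big),\\
m(z):=\frac{Z^2}4-u_r'(z)^2=\Big(\sum_{r_k<z}Z_k\Big)\Big(\sum_{r_l>z}Z_l\Big).
\end{gather*}
The function $m$ is nonnegative and supported in $[-|r|,|r|]$, and $\int m=\sum_{k<l}Z_kZ_l|r_k-r_l|$. In particular $m=\cO(|r|)$. By (\ref{eq:cubes}) the function $p$ is Lipschitz and $\mathcal{S}(\phi)\leq C|r|$. The choice $\chi=\phi$ therefore gives the upper bound in (\ref{eq:cusp}).

For general $\chi$ let $x:=\|\chi-\langle\phi,\chi\rangle\phi\|_{H^1}$. Then $\mathcal{S}(\chi)\leq C(|r|+x^2)$, and by (\ref{eq:gap1d}) the right side of (\ref{eq:jastrow}) is at least
\[
cx^2+\gamma\int m-C|r|(|r|+x+x^2)\geq\gamma\int m-C|r|^2
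\]
for small $r$. This proves (\ref{eq:cusp}).

For the last claim use the decomposition into united atoms, cf. \cite{LSY}. One has $h(r)=\sum_k\theta_kh^{(k)}$, where $h^{(k)}$ is $h_N$ with its nucleus moved to $r_k$. If $\phi^{(k)}$ is the corresponding translate of $\phi$, then by (\ref{eq:gap1d})
\[
h(r)\geq\e+c\sum_k\theta_k\big(1-|\phi^{(k)}\rangle\langle\phi^{(k)}|\big).
\]
So $\e(r)\geq\e$, and $\e(r)\to\e$ along a sequence forces $\langle\phi^{(k)},\phi^{(l)}\rangle\to1$ for all $k,l$. This overlap is a continuous function of $r_k-r_l$ which is less than $1$ away from zero and vanishes at infinity. Hence $r\to0$ along the sequence. Together with (\ref{eq:cusp}) this gives the claim.
\end{proof}

\section{Minimizing the Transverse Energy}\label{sec:2d}

\noindent Let $\cL\subset L^2(\C^N)$ be the closed span of the Slater determinants of the $\varphi_m$. The normalized determinant $\Phi_0$ of $\varphi_0,\dots,\varphi_{N-1}$ is known as the maximum density droplet \cite{MYJ}. Across the field the electrons will be found to move in the potential
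\[
W_a(w):=\alpha\sum_{i,k}Z_k\ln|w_i-a_k|^2-\beta\sum_{i<j}\ln|w_i-w_j|^2.
\]
By (\ref{eq:virial}) and the bound $\ln|w_i-w_j|\leq\ln2+\ln_+|w_i-a_k|+\ln_+|w_j-a_k|$,
\begin{equation}\label{eq:Lambda}
W_a\geq-C\Lambda,\qquad\Lambda(w):=1+\sum_{i,k}\ln_-^2|w_i-a_k|.
\end{equation}
States in $\cL$ have bounded one-particle densities, so $\int W_a|\Phi|^2$ is well defined in $(-\infty,\infty]$. Set $\omega:=\int W_0|\Phi_0|^2$.

\begin{thm}\label{thm:droplet}
For centered $a$ and normalized $\Phi\in\cL$ one has $\int W_a|\Phi|^2\geq\omega$, with equality only if $a=0$ and $\Phi$ is a multiple of $\Phi_0$.
\end{thm}

\noindent The proof uses an identity for Gamma variables. Below $G_m$ denotes a random variable with density $s^m\exp(-s)/m!$ on $(0,\infty)$, which is the law of $|w|^2$ in the state $\varphi_m$. Variables with different indices are independent.

\begin{lem}\label{lem:gamma}
For $m\geq0$,
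\[
Y_m:=\sum_{n=0}^{m-1}\frac2{m-n}\,\mathbb{P}(G_m<G_n)=\frac12\big(\mathbb{E}\ln G_m-\mathbb{E}\ln G_0\big).
\]
\end{lem}

\begin{proof}
View $G_m$ and $G_n$ as arrival times of two independent Poisson processes. Then $P_{m,n}:=\mathbb{P}(G_m<G_n)$ is the probability of at most $n$ tails in $m+n+1$ tosses of a fair coin. Put $P_{m,-1}:=0$. Conditioning on the last two tosses gives
\begin{align*}
P_{m,n}-P_{m-1,n-1}&=2^{-m-n-1}\Big[\binom{m+n-1}n-\binom{m+n-1}{n-1}\Big]\\
&=2^{-m-n-1}\,\frac{m-n}m\binom{m+n-1}n.
\end{align*}
Hence
\[
Y_m-Y_{m-1}=\frac1m\sum_{n=0}^{m-1}2^{-m-n}\binom{m+n-1}n=\frac1{2m},
\]
because the sum is the probability that the $m$-th head precedes the $m$-th tail. It remains to note that $Y_0=0$ and $\mathbb{E}\ln G_m-\mathbb{E}\ln G_{m-1}=1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:droplet}]
First let $a=0$. Decompose $\Phi=\sum_M\Phi^{(M)}$, where $\Phi^{(M)}$ is the Gaussian times an antisymmetric homogeneous polynomial of degree $M$. Only $M\geq M_0:=N(N-1)/2$ occurs, and $\Phi^{(M_0)}$ is a multiple of $\Phi_0$. Since $W_0$ is invariant under simultaneous rotations, $\int W_0|\Phi|^2=\sum_M\int W_0|\Phi^{(M)}|^2$. So it is enough to consider $\Phi$ of a single degree.

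With $f_{l,t}(w):=(\overline w/t)^l\,1_{\{|w|<t\}}$, the Fourier series of the logarithm reads
\[
-\ln|w-w'|^2=-\ln\max(|w|^2,|w'|^2)+4\sum_{l\geq1}\int_0^\infty\operatorname{Re}\big(\overline{f_{l,t}(w)}f_{l,t}(w')\big)\frac{dt}t.
\]
Only finitely many $l$ survive the angular integration against $|\Phi|^2$. Let $b=b_{l,t}$ be the compression of $f_{l,t}$ to the span of the $\varphi_m$, and let $b_i$ act on the $i$-th variable. Summed over the pairs $i<j$, the series has the expectation
\begin{equation}\label{eq:squares}
2\sum_{l\geq1}\int_0^\infty\Big(\Big\|\sum_ib_i\Phi\Big\|^2-\sum_i\|b_i\Phi\|^2\Big)\frac{dt}t.
\end{equation}
The first term is nonnegative. It vanishes for $\Phi_0$, because $\sum_ib_i$ preserves antisymmetry and lowers the degree by $l$. This ordering of the density modes is borrowed from bosonization \cite{ML}.

As for the second term, $b\varphi_m=0$ if $l>m$, and otherwise
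\[
b\varphi_m=\frac{t^{-l}}{\sqrt{m!\,n!}}\Big(\int_0^{t^2}s^m\exp(-s)\,ds\Big)\varphi_n,\qquad n=m-l.
\]
Thus $b^*b$ is diagonal. Integrating over $t$ first,
\[
2\int_0^\infty\|b\varphi_m\|^2\frac{dt}t=\iint\frac{(ss')^m\exp(-s-s')}{l\,m!\,n!\max(s,s')^l}\,ds\,ds'=\frac2l\,\mathbb{P}(G_m<G_n).
\]
The sum over $l$ is $Y_m$. By Lemma \ref{lem:gamma} the second term of (\ref{eq:squares}) is therefore the expectation of $-\frac12\sum_i\ln|w_i|^2$, plus a constant independent of $\Phi$.

Let $s_{(1)}\leq\dots\leq s_{(N)}$ be the numbers $s_i=|w_i|^2$ in increasing order. It has been shown that $\int W_0|\Phi|^2\geq\int\widetilde W|\Phi|^2$, with equality for $\Phi_0$, where
\[
\widetilde W(s_1,\dots,s_N):=\sum_{j=1}^N\Big(Z\alpha-\big(j-\tfrac12\big)\beta\Big)\ln s_{(j)}+\text{const}.
\]
By (\ref{eq:virial}) all coefficients are positive, so $\widetilde W$ is strictly increasing in each $s_i$. Expand $\Phi=\sum c_{\mathbf m}\,\varphi_{m_1}\otimes\dots\otimes\varphi_{m_N}$; only distinct $m_i$ occur. Integration over the angles gives, as in \cite{Ko},
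\[
\int\widetilde W|\Phi|^2=\sum_{\mathbf m}|c_{\mathbf m}|^2\,\mathbb{E}\,\widetilde W(G_{m_1},\dots,G_{m_N}).
\]
In law $G_{m+1}$ is $G_m$ plus an independent positive variable. The expectation on the right is thus smallest precisely when $\{m_1,\dots,m_N\}=\{0,\dots,N-1\}$. This settles the case $a=0$.

In general $W_a(w)=\sum_k\theta_kW_0(w_1-a_k,\dots,w_N-a_k)$. Magnetic translations preserve $\cL$ and translate $|\Phi|^2$, so $\int W_a|\Phi|^2\geq\omega$. Equality requires $|\Phi|^2$ to be the translate of $|\Phi_0|^2$ by $a_k$ for every $k$. Then $a_k=\int w_1|\Phi|^2$ for every $k$, and $a=0$ since $a$ is centered.
\end{proof}

\section{Bounds to the Ground-State Energy}\label{sec:bounds}

\noindent Let $\tilde h(r)$ be the operator $\mathfrak{h}(w)$ with every transverse distance replaced by $1$, and let $\tilde\e(r)$ be the bottom of its spectrum. By Lemma \ref{lem:delta} and (\ref{eq:sob}),
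\[
\tilde h(r)=h(r)+\cO(1/L)=h_N+\cO(1/L+|r|^{1/2}).
\]
A small perturbation $\cO(\kappa)$ moves the two lowest min-max values of $h(r)$ by at most $C\kappa$. Hence $\tilde\e(r)=\e(r)+O(1/L)$. For $L$ large and $r$ small, Lemma \ref{lem:phi} also shows that $\tilde\e(r)$ is a simple eigenvalue whose normalized eigenfunction $\tilde\phi$ satisfies
\begin{equation}\label{eq:gaptilde}
\langle f,(\tilde h(r)-\tilde\e(r))f\rangle\geq c\|f-\langle\tilde\phi,f\rangle\tilde\phi\|_{H^1}^2.
\end{equation}
By (\ref{eq:gap1d}), with a suitable phase, $\tilde\phi\to\phi$ in $H^1$ as $L\to\infty$ and $r\to0$. Being non-degenerate and close to $\phi$, the function $\tilde\phi$ is symmetric. Let $\Psi_\infty:=\Phi_0(w)\phi(z)$ with all spins down.

\begin{thm}\label{thm:limit}
Consider a sequence of parameters $(L,a,r)$ with $L\to\infty$ and $r\to0$.

(i) If $a\to0$, then $\lambda(a,r)\leq\tilde\e(r)+(\omega+o(1))/L$.

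(ii) If normalized states $\Psi$ satisfy $\langle\Psi,\cH(a,r)\Psi\rangle\leq\tilde\e(r)+(\omega+o(1))/L$, then $a\to0$ and $|\langle\Psi_\infty,\Psi\rangle|\to1$.
\end{thm}

\noindent Part (i) is proved in Subsection \ref{sub:upper} and part (ii) in Subsection \ref{sub:conv}. Throughout $\ell(w):=\max_{i,k}|w_i-a_k|$, so that $|a|\leq2\ell$ and $|w_i-w_j|\leq2\ell$. The null set where $w_i=a_k$ or $w_i=w_j$ is disregarded.

\subsection{Upper bound}\label{sub:upper}

By (\ref{eq:delta2}),
\begin{equation}\label{eq:first}
L\big(\mathfrak{h}(w)-\tilde h(r)\big)=q_w+\cO\big(\eps^{1/2}(1+\ell)^{1/2}\big),
\end{equation}
where
\[
q_w:=\sum_{i,k}Z_k\ln|w_i-a_k|^2\,\delta(z_i-r_k)-\sum_{i<j}\ln|w_i-w_j|^2\,\delta(z_i-z_j).
\]

\begin{proof}[Proof of Theorem \ref{thm:limit}(i)]
The state $\Phi_0(w)\tilde\phi(z)$ with all spins down is antisymmetric and annihilated by $\cD$. The expectations of $\delta(z_i-r_k)$ and $\delta(z_i-z_j)$ in $\tilde\phi$ tend to $\alpha$ and $\beta$. By (\ref{eq:first}) the energy of this state is $\tilde\e(r)+(\omega+o(1))/L$.
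\end{proof}

\subsection{Lower bound for arbitrary positions of the nuclei}

Let $c_0:=(\e_{N-1}-\e_N)\min_k\theta_k>0$.

\begin{lem}\label{lem:layers}
Let $\vartheta:=\min(1,2L^{-1}\ln_+\ell)$. For large $L$ and all $w,a,r$,
\[
\mathfrak{h}(w)\geq(1-\vartheta)\e(r)+\vartheta(\e+c_0)-C\Lambda(w)/L.
\]
\end{lem}

\begin{proof}
For $0<\sigma<1$ put $t_\sigma:=\exp(L\sigma/2)$. The function $g$ of Lemma \ref{lem:delta} satisfies
\[
\int_0^11_{\{t\leq2t_\sigma\}}d\sigma-\frac{2\ln2}L\leq g(t)=\int_0^11_{\{t\leq t_\sigma\}}d\sigma+\frac2L\ln_-t.
\]
Apply (\ref{eq:delta1}), and use the left side for the repulsion and the right side for the attraction. Since $(\ln_-t)\delta\leq-\partial^2+\frac14\ln_-^2t$,
\[
\mathfrak{h}(w)\geq\int_0^1\Big(h^\sigma-\frac CLT\Big)d\sigma-\frac CL\Lambda,
\]
where, with $I_k:=\{i:|w_i-a_k|\leq t_\sigma\}$,
\[
h^\sigma:=T-\sum_kZ_k\sum_{i\in I_k}\delta(z_i-r_k)+\sum_{i<j,\ |w_i-w_j|\leq2t_\sigma}\delta(z_i-z_j).
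\]
If $\sigma>\vartheta$, then $t_\sigma\geq\ell$ and $h^\sigma=h(r)\geq\e(r)$. If $\sigma<\vartheta$, then some $I_k$ has fewer than $N$ elements. Every pair within one set $I_k$ occurs in the last sum, so in this case
\[
h^\sigma\geq\sum_k\theta_k\Big(T-Z\sum_{i\in I_k}\delta(z_i-r_k)+\sum_{i<j\in I_k}\delta(z_i-z_j)\Big)\geq\sum_k\theta_k\e_{|I_k|}\geq\e+c_0.
\]
Finally $T\leq2h^\sigma+C$, so subtracting $CT/L$ lowers these bounds by $O(1/L)$.
\end{proof}

\begin{cor}\label{cor:apriori}
For large $L$ and all $a,r$,
\begin{align}
\lambda(a,r)&\geq\min(\e(r),\e+c_0)-C/L,\label{eq:low1}\\
\lambda(a,r)&\geq\e+c_0\min\big(1,2L^{-1}\ln_+(|a|/2)\big)-C/L.\label{eq:low2}
\end{align}
Fix $M>0$. If $L$ is large and
\begin{equation}\label{eq:sub}
\cE(a,r)\leq\e+ML^{-1/2},
\end{equation}
then, with constants depending on $M$,
\begin{gather}
\ln_+|a|\leq CL^{1/2},\qquad cL^{-1/2}\leq|r_k-r_l|\leq CL^{-1/2}\quad(k\neq l),\label{eq:apriori}\\
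0\leq U(0,r)-U(a,r)\leq\eps\min(1,|a|^2).\label{eq:U}
\end{gather}
\end{cor}

\begin{proof}
By Lemma \ref{lem:form} one has $\Lambda\leq C(1+\cD)$, so $\eps^{-2}\cD-C\Lambda/L\geq-C/L$. Now (\ref{eq:low1}) and (\ref{eq:low2}) follow from Lemma \ref{lem:layers}, $\e(r)\geq\e$ and $\ell\geq|a|/2$.

Assume (\ref{eq:sub}). As $U\geq0$, these two bounds and Theorem \ref{thm:cusp} give the upper bounds in (\ref{eq:apriori}). They also give $U\leq CL^{-1/2}$, that is $\eps^2|a_k-a_l|^2+|r_k-r_l|^2\geq c/L$. Since $\eps|a|$ is exponentially small in $L$, the lower bound in (\ref{eq:apriori}) follows. Consequently $0\leq U(0,r)-U(a,r)\leq CL^{1/2}\eps^2|a|^2$, which implies (\ref{eq:U}).
\end{proof}

\subsection{Convergence of approximate ground states}\label{sub:conv}

\begin{proof}[Proof of Theorem \ref{thm:limit}(ii)]
It suffices to find in every subsequence a further subsequence along which the conclusion holds. Let $\varrho(w):=\|\Psi(w,\cdot)\|^2$, the norm being taken in $z$ and the spins.

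\noindent\textbf{Step 1} (Compactness). Since $\e(r)\to\e$, Lemma \ref{lem:layers} gives
\begin{equation}\label{eq:global}
L\big(\mathfrak{h}(w)-\tilde\e(r)\big)\geq c\min(L,\ln_+\ell)-C\Lambda.
\end{equation}
By Lemma \ref{lem:form}, $\int\Lambda\varrho\leq\int\Lambda^2\varrho\leq C(1+\langle\Psi,\cD\Psi\rangle)$. The hypothesis therefore implies
\[
\langle\Psi,\cD\Psi\rangle\to0,\qquad\int\Lambda^2\varrho\leq C,\qquad\int\min(L,\ln_+\ell)\,\varrho\leq C.
\]
As $\ell\geq|a|/2$, the sequence $a$ is bounded, and then $\varrho$ is tight. Pass to a subsequence with $a\to a^*$.

By the diamagnetic inequality $\sqrt\varrho$ is bounded in $H^1(\C^N)$, so $\varrho$ is uniformly integrable. If compact sets $\Omega$ increase to $\{w:w_i\neq w_j,\ w_i\neq a_k^*\}$, it follows that
\begin{equation}\label{eq:tight}
\int_{\Omega^c}\varrho\to0\quad\text{uniformly along the sequence}.
\end{equation}
Write $\Psi=\Phi_L(w)\tilde\phi(z)+\Psi_\perp$ with $\Psi_\perp(w,\cdot)\perp\tilde\phi$. The spinor $\Phi_L$ is antisymmetric because $\tilde\phi$ is symmetric. Also $|\Phi_L|^2\leq\varrho$ and $\langle\Phi_L,\cD\Phi_L\rangle\to0$. By Rellich's theorem and tightness a subsequence of $\Phi_L$ converges in $L^2$. Its limit lies in the kernel of $\cD$, so it is some $\Phi\in\cL$ with all spins down.

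\noindent\textbf{Step 2} (Identification of the limit). Fix $\Omega$. Uniformly for $w\in\Omega$ one has $q_w=\cO(1)$ and $q_w(\tilde\phi)\to W_{a^*}(w)$. For $f\in H^1(\R^N)$ let $f_\perp:=f-\langle\tilde\phi,f\rangle\tilde\phi$. By (\ref{eq:gaptilde}) and (\ref{eq:first}),
\begin{align*}
L\langle f,(\mathfrak{h}(w)-\tilde\e(r))f\rangle&\geq(W_{a^*}-o(1))\|f\|^2+(cL-C_\Omega)\|f_\perp\|_{H^1}^2-C_\Omega\|f\|\|f_\perp\|_{H^1}\\
&\geq(W_{a^*}-o(1))\|f\|^2+\tfrac c2L\|f_\perp\|^2.
\end{align*}
Use this on $\Omega$, and use (\ref{eq:global}) with the Schwarz inequality on $\Omega^c$. The result is
\[
\omega+o(1)\geq\int_\Omega W_{a^*}\varrho+\frac c2L\|1_\Omega\Psi_\perp\|^2-C\Big(\int_{\Omega^c}\varrho\Big)^{1/2},
\]
with $C$ independent of $\Omega$. Hence $1_\Omega\Psi_\perp\to0$, and by (\ref{eq:tight}) $\Psi_\perp\to0$. So $\|\Phi\|=1$ and $\varrho\to|\Phi|^2$ in $L^1$. Now let $L\to\infty$ and then let $\Omega$ increase. By (\ref{eq:Lambda}) and monotone convergence, $\int W_{a^*}|\Phi|^2\leq\omega$. By Theorem \ref{thm:droplet}, $a^*=0$ and $\Phi$ is a multiple of $\Phi_0$.
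\end{proof}

\noindent Let $\cX$ be the space of antisymmetric states with all spins down and with orbital angular momentum $-N(N-1)/2$ about the $x_3$-axis. It contains $\Psi_\infty$.

\begin{cor}\label{cor:gap}
If $L$ is large and $a,r$ are small, then $\lambda(a,r)$ is a simple eigenvalue at a distance of at least $c/L$ from the rest of the spectrum. Up to a phase the ground state tends to $\Psi_\infty$ as $L\to\infty$ and $(a,r)\to0$. For $a=0$ the ground state lies in $\cX$, and
\begin{equation}\label{eq:axis}
\lambda(0,r)=\e(r)+O(1/L).
\end{equation}
\end{cor}

\begin{proof}
If the first claim failed, there would be a sequence with $L\to\infty$ and $(a,r)\to0$ along which the two lowest min-max values differ by $o(1/L)$. By Theorem \ref{thm:limit}(i) two orthonormal states would satisfy the hypothesis of Theorem \ref{thm:limit}(ii), and they cannot both satisfy its conclusion. The same theorem gives the convergence.

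The operator $\cH(0,r)$ commutes with the components of the orbital angular momentum and of the spin along the field. Its ground state is thus an eigenvector of both, and it is not orthogonal to $\Psi_\infty$. So it lies in $\cX$. Finally (\ref{eq:axis}) follows from Theorem \ref{thm:limit}(i) and (\ref{eq:low1}).
\end{proof}

\section{Displacing the Nuclei Across the Field}\label{sec:trans}

\begin{thm}\label{thm:align}
For every $M>0$ there is a $c>0$ such that for large $L$ all $(a,r)$ satisfying (\ref{eq:sub}) obey
\[
\cE(a,r)\geq\cE(0,r)+\frac cL\min(1,|a|^2).
\]
\end{thm}

\noindent The two lemmas below control the quadratic and the linear part of (\ref{eq:key}). In derivatives $\C$ is identified with $\R^2$. Let $n:=\sum_{m<N}|\varphi_m|^2$, so that $n(0)=1/\pi$ and $\Psi_\infty$ has the density $n(w)p(z)$.

\begin{lem}\label{lem:hessian}
Let $L\to\infty$ and $(a,r)\to0$. Let $\Psi$ be the ground state of $\cH(a,r)$, with density $\rho$ and potential $\cV$ as in (\ref{eq:V}). Then
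\begin{equation}\label{eq:density}
\sup_z\int_\C|\rho(w,z)-n(w)p(z)|\,dw\to0.
\end{equation}
The function $\cV(\cdot,s)$ is $C^2$ in the unit disc, and $\nabla_b^2\cV(b,s)\to-2\alpha\,\mathrm{Id}$ if also $(b,s)\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:form}, $\|\Psi\|_*\leq C$. Choose the phase so that $\Psi\to\Psi_\infty$. The first inequality of (\ref{eq:sob}), applied to $\Psi-\Psi_\infty$ in the variable $z_1$, gives (\ref{eq:density}).

Next comes a local bound on $\rho$. By the Hardy and diamagnetic inequalities each Coulomb term $v$ involving the $i$-th electron satisfies $L^2v^2\leq4(\cT_i+2\eps^{-2})$. The $\cT_i$ are nonnegative and commute, so the eigenvalue equation gives $\|\cT_1\Psi\|\leq\|\cT\Psi\|\leq C/\eps$. For $y=(w,\zeta)\in\R^3$ let $f(y)$ be $\Psi$ with the first electron placed at $(w,s+\eps\zeta)$. This is a function with values in a Hilbert space, and
\[
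\sup_\zeta\|f(\cdot,\zeta)\|_{L^2}\leq C,\qquad\|(D-\partial_\zeta^2)f\|_{L^2}=\eps^{3/2}\|\cT_1\Psi\|\leq C.
\]
Apply the interior elliptic estimate to the components of $f$ in an orthonormal basis and sum the squares. This bounds $f$ in $H^2(\{|y|<2\})$, and hence in $C^{1/2}(\{|y|<2\})$, uniformly in $L$ and $s$.

For $|b|<1$ the functions $\tilde\rho(y):=\rho(b+w,s+\eps\zeta)$ are therefore uniformly bounded in $C^{1/2}(\{|y|<1\})$. By (\ref{eq:density}) the norm $\|\tilde\rho(\cdot,\zeta)-\alpha n\|_{L^1(\C)}$ is uniformly bounded, and it tends to zero for each $\zeta$ when $(b,s)\to0$. In particular $\tilde\rho(0)\to\alpha n(0)$.

A change of variables gives $\cV(b+b',s)=\int\tilde\rho(y)|y-(b',0)|^{-1}dy$. The Newton potential of an integrable density is $C^2$ in any open set where the density is H\"older continuous \cite[Lemma 4.2]{GT}, and its Hessian at the origin is
\[
\Gamma_{jk}[\tilde\rho]:=\lim_{\kappa\downarrow0}\int_{|y|>\kappa}\tilde\rho(y)\,\partial_j\partial_k|y|^{-1}dy-\frac{4\pi}3\delta_{jk}\tilde\rho(0).
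\]
The kernel has mean zero on spheres, so a ball $|y|<\kappa$ contributes $O(\kappa^{1/2})$ uniformly. Outside this ball the kernel is bounded by $C\max(\kappa,|\zeta|)^{-3}$. Dominated convergence in $\zeta$ now shows that $\Gamma[\tilde\rho]\to\Gamma[\alpha n]$.

The matrix $\Gamma[\alpha n]$ has the trace $-4\pi\alpha n(0)=-4\alpha$. Integrating over $\zeta$ first,
\[
\int_{|y|>\kappa}n(w)\,\partial_\zeta^2|y|^{-1}dy=\kappa^{-3}\int_{|y|<\kappa}n(w)\,dy\to\frac{4\pi}3n(0),
\]
so $\Gamma_{33}[\alpha n]=0$. As $n$ is radial, the transverse block is $-2\alpha\,\mathrm{Id}$.
\end{proof}

\noindent The gradient of $\cV$ on the axis is $\nabla_b\cV(0,s)=N\langle\Psi,\mathsf{k}_s\Psi\rangle$, where
\[
\mathsf{k}_s:=\frac{\eps^2w_1}{(\eps^2|w_1|^2+(z_1-s)^2)^{3/2}}\in\R^2.
\]

\begin{lem}\label{lem:force}
For all $s\in\R$ and all $f,f'$ in the form domain of $\cT$,
\[
|\langle f,(\mathsf{k}_s-\mathsf{k}_0)f'\rangle|\leq C\big(|s|^{1/2}+\eps^{1/2}\big)\|f\|_*\|f'\|_*.
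\]
\end{lem}

\begin{proof}
No permutation symmetry is needed. Let $\nu(f)$ be the supremum over $z_1$ of the $L^2$ norm of $f$ in all other variables. With $z_1=\eps\zeta$ and $y=(w_1,\zeta)$ one has $|\mathsf{k}_0|\,dw_1dz_1\leq|y|^{-2}dy$. The region $|\zeta|>1$ thus contributes at most $2\nu(f)^2$ to $\langle f,|\mathsf{k}_0|f\rangle$. For $|\zeta|\leq1$ apply Hardy's inequality to $|f|$ times a cutoff in $\zeta$, and then the diamagnetic inequality. This bounds the contribution by
\[
C\int_{|\zeta|<2}\big(|f|^2+|\Pi_1f|^2+|\partial_\zeta f|^2\big)dy,
\]
the other variables being integrated as well. Since $\Pi^2\leq D+2$, altogether
\begin{equation}\label{eq:force}
\langle f,|\mathsf{k}_0|f\rangle\leq C\big(\nu(f)^2+\eps\|f\|_*^2\big).
\end{equation}
Let $f_s$ be $f$ with $z_1$ replaced by $z_1+s$. Then
\[
\langle f,(\mathsf{k}_s-\mathsf{k}_0)f'\rangle=\langle f_s-f,\mathsf{k}_0f'_s\rangle+\langle f,\mathsf{k}_0(f'_s-f')\rangle.
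\]
By (\ref{eq:sob}), $\nu(f)\leq\|f\|_*$ and $\nu(f_s-f)\leq|s|^{1/2}\|f\|_*$, while $\|f_s\|_*=\|f\|_*$. The Schwarz inequality and (\ref{eq:force}) complete the proof.
\end{proof}

\begin{prop}\label{prop:stiff}
As $L\to\infty$ and $(a,r)\to0$,
\[
\lambda(a,r)-\lambda(0,r)=\frac{\alpha+o(1)}L\sum_kZ_k|a_k|^2.
\]
\end{prop}

\begin{proof}
Let $\Psi$ and $\Psi_0$ be the ground states of $\cH(a,r)$ and $\cH(0,r)$, and write $\Psi=\mu\Psi_0+\eta$ with $\eta\perp\Psi_0$. The first term on the right of (\ref{eq:key}) is at least $c\|\eta\|^2/L$ by Corollary \ref{cor:gap}, and at least $\frac12\|\eta\|_*^2-C\|\eta\|^2$ by Lemma \ref{lem:form}. It is therefore at least $c\|\eta\|_*^2/L$ with a smaller $c$.

By Taylor's theorem and Lemma \ref{lem:hessian},
\begin{equation}\label{eq:taylor}
\cV(0,r_k)-\cV(a_k,r_k)=-Na_k\cdot\langle\Psi,\mathsf{k}_{r_k}\Psi\rangle+(\alpha+o(1))|a_k|^2.
\end{equation}
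The density of $\Psi_0\in\cX$ is invariant under rotations about the axis, so $\langle\Psi_0,\mathsf{k}_s\Psi_0\rangle=0$ for every $s$. Using also $\sum_kZ_ka_k=0$,
\[
\sum_kZ_ka_k\cdot\langle\Psi,\mathsf{k}_{r_k}\Psi\rangle=\sum_kZ_ka_k\cdot\operatorname{Re}\big\langle\Psi+\mu\Psi_0,(\mathsf{k}_{r_k}-\mathsf{k}_0)\eta\big\rangle.
\]
By Lemma \ref{lem:force} this is $o(1)|a|\|\eta\|_*$. Thus (\ref{eq:key}) gives
\[
L\big(\lambda(a,r)-\lambda(0,r)\big)\geq c\|\eta\|_*^2-o(1)|a|\|\eta\|_*+(\alpha-o(1))\sum_kZ_k|a_k|^2.
\]
The first two terms together are at least $-o(1)|a|^2$, which proves the lower bound. For the upper bound take $\Psi_0$ as a trial state for $\cH(a,r)$ and use (\ref{eq:taylor}) for its potential, in which the linear term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:align}]
Otherwise, by (\ref{eq:U}), there is a sequence with $L\to\infty$ and $a\neq0$ which satisfies (\ref{eq:sub}) and
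\[
L\big(\lambda(a,r)-\lambda(0,r)\big)\leq o(1)\min(1,|a|^2).
\]
By (\ref{eq:apriori}), $r\to0$. Theorem \ref{thm:limit}(i) at $(0,r)$ then gives $\lambda(a,r)\leq\tilde\e(r)+(\omega+o(1))/L$. Theorem \ref{thm:limit}(ii), applied to states with energy at most $\lambda(a,r)+L^{-2}$, shows that $a\to0$. This contradicts Proposition \ref{prop:stiff}.
\end{proof}

\section{Displacing the Nuclei Along the Field}\label{sec:long}

\noindent Put $d:=(\gamma L)^{-1/2}$, and define $F_L$ on the sets $\mathcal{C}_\pi$ by
\begin{equation}\label{eq:FL}
\cE(0,d\,s)=\e+(\gamma/L)^{1/2}F_L(s).
\end{equation}

\begin{thm}\label{thm:convex}
On each compact subset of $\mathcal{C}_\pi$ the function $F_L$ is smooth for large $L$, and uniformly there
\[
F_L=F+O(L^{-1/2}),\qquad\nabla^2F_L=\nabla^2F+O(L^{-1/10}).
\]
\end{thm}

\noindent The second derivative is obtained by interpolation from a uniform analyticity estimate. The gap $c/L$ of Corollary \ref{cor:gap} is too small for this purpose, but within $\cX$ the gap is of order one.

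\begin{lem}\label{lem:sector}
For $L$ large and $r$ small, $\lambda(0,r)$ is at a distance of at least $c$ from the rest of the spectrum of $\cH(0,r)$ restricted to $\cX$.
\end{lem}

\begin{proof}
On $\cX$ one has $\cD=\sum_i(-\Delta_{w_i}+|w_i|^2)-N(N+1)$. Together with Lemma \ref{lem:form} this shows that $\ln^2|w_i|$ and $\ln^2|w_i-w_j|$ are bounded by $C(1+\cD)$ on $\cX$. Moreover
\[
|g(t)-1|\,\delta\leq\frac2L|\ln t|\,\delta\leq\frac2L\Big(-\partial^2+\frac14\ln^2t\Big).
\]
By (\ref{eq:delta1}) and (\ref{eq:sob}) the forms of $\cH(0,r)$ and $\eps^{-2}\cD+h_N$ therefore differ on $\cX$ by at most $C(1/L+|r|^{1/2})\|\cdot\|_*^2$.

The operators $\cD$ and $h_N$ commute. As $\phi$ is symmetric, their common ground states in $\cX$ are the multiples of $\Psi_\infty$. Hence $\eps^{-2}\cD+h_N$ has on $\cX$ the simple lowest eigenvalue $\e$, with a gap bounded below independently of $L$. The min-max principle gives the claim.
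\end{proof}

\begin{lem}\label{lem:analytic}
Let $s\in\mathcal{C}_\pi$. There are $t_0,C>0$ such that for large $L$ the function $t\mapsto\lambda(0,d(s+t))$ extends holomorphically to the centered $t\in\C^K$ with $|t|<t_0$ and is bounded there by $C$.
\end{lem}

\begin{proof}
The nuclei are moved by a distortion of the coordinates, as in \cite{Hu}. Fix real $\chi_k\in C_c^\infty(\R)$ with $\chi_k(s_l)=\delta_{kl}$, and let
\[
\tau(z):=z+d\sum_kt_k\chi_k(z/d),\qquad J_t:=\prod_i\tau'(z_i),\qquad r:=d\,s.
\]
Then $\tau(r_k)=d(s_k+t_k)$. Uniformly in $L$ one has $\tau'=1+O(|t|)$, and hence $\tau(z)-\tau(z')=(z-z')(1+O(|t|))$.

By Lemma \ref{lem:form} fix $C_1$ such that $\cH+C_1\geq\frac12(\cT+1)$ for all positions of the nuclei. For small real $t$ the substitution $z_i\mapsto\tau(z_i)$ preserves $\cX$ and the form domain. It turns the squared norm into $\int J_t|f|^2$ and the form of $\cH(0,d(s+t))+C_1$ into
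\[
Q_t(f):=\int J_t\Big(\sum_i\eps^{-2}|D_i^{1/2}f|^2+\sum_i\tau'(z_i)^{-2}|\partial_{z_i}f|^2+(V_t+C_1)|f|^2\Big).
\]
Here $V_t$ is the potential in $\cH(0,r)$ with $z_i-r_k$ replaced by $\tau(z_i)-\tau(r_k)$ and $z_i-z_j$ by $\tau(z_i)-\tau(z_j)$. For small complex $t$ each Coulomb term in $V_t$ is holomorphic and equals its value at $t=0$ times $1+O(|t|)$. So $Q_t$ is holomorphic, and $|Q_t(f)-Q_0(f)|\leq C|t|Q_0(f)$ by Lemma \ref{lem:form}.

Let $G:=(\cH(0,r)+C_1)^{-1/2}$ on $\cX$, and let $A_t$ be the bounded operator with the form $Q_t(G\,\cdot)$. Then $\|A_t-1\|\leq C|t|$, and
\[
X_t:=A_t^{-1/2}GJ_tGA_t^{-1/2}
\]
is a holomorphic family of bounded operators with $\|X_t-G^2\|\leq C|t|$. For real $t$ the top of its spectrum is
\[
\sup_{f\in\cX}\frac{\int J_t|f|^2}{Q_t(f)}=\frac1{\lambda(0,d(s+t))+C_1},
\]
since the ground state lies in $\cX$ by Corollary \ref{cor:gap}. By Lemma \ref{lem:sector} the top eigenvalue of $G^2$ is simple, and it is separated from zero and from the rest of the spectrum uniformly in $L$. The Riesz projection of $X_t$ on a small circle of fixed radius about this eigenvalue is thus holomorphic and of rank one for $|t|<t_0$, with $t_0$ independent of $L$. The enclosed eigenvalue is holomorphic and bounded away from zero, and it provides the extension.
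\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The nuclear repulsion accounts exactly for the terms $1/|s_k-s_l|$ of $F$. So $F_L-F=(L/\gamma)^{1/2}\mathcal{R}$ with
\[
\mathcal{R}(s):=\lambda(0,d\,s)-\e-\gamma d\sum_{k<l}Z_kZ_l|s_k-s_l|.
\]
On a small ball about any point of $\mathcal{C}_\pi$, (\ref{eq:axis}) and (\ref{eq:cusp}) give $\|\mathcal{R}\|_{C^0}\leq C/L$. The sum is linear on $\mathcal{C}_\pi$, so Lemma \ref{lem:analytic} and Cauchy's estimates give $\|\mathcal{R}\|_{C^5}\leq C$. By interpolation,
\[
\|\mathcal{R}\|_{C^2}\leq C\|\mathcal{R}\|_{C^0}^{3/5}\|\mathcal{R}\|_{C^5}^{2/5}\leq CL^{-3/5}.
\]
Finitely many such balls cover a compact set.
\end{proof}

\section{Proof of Theorems \ref{thm:energy} and \ref{thm:shape}}\label{sec:proof}

\begin{proof}
Fix $M>\sqrt\gamma\max_\pi F(s^\pi)$ and let $L$ be large. By Theorem \ref{thm:convex} the set of $(a,r)$ satisfying (\ref{eq:sub}) is not empty. By (\ref{eq:apriori}) and the continuity of $\cE$ it is compact. Hence an equilibrium exists, and every centered equilibrium satisfies (\ref{eq:sub}). By Theorem \ref{thm:align} it has $a=0$. This is Theorem \ref{thm:shape}(i).

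By (\ref{eq:apriori}) there are compact convex sets $\mathcal{K}_\pi\subset\mathcal{C}_\pi$, independent of $L$, whose union contains $r/d$ whenever (\ref{eq:sub}) holds. They may be chosen with $s^\pi$ in the interior of $\mathcal{K}_\pi$. By Theorem \ref{thm:convex} the function $F_L$ is strictly convex on $\mathcal{K}_\pi$. It has exactly one minimizer $s_L^\pi$ there, and
\[
s_L^\pi\to s^\pi,\qquad F_L(s_L^\pi)=F(s^\pi)+O(L^{-1/2}).
\]
Let $R^\pi(B)$ be the configuration with the rescaled coordinates $(0,d\,s_L^\pi)$. Condition (\ref{eq:sub}) holds in a neighborhood of it, so by Theorem \ref{thm:align} it is a strict local minimum among centered configurations. A centered equilibrium minimizes $F_L$ over the union of the $\mathcal{K}_\pi$. It is therefore one of the $R^\pi(B)$, with $F(s^\pi)=F_*$ when $L$ is large. This proves Theorem \ref{thm:shape}(ii) and, by (\ref{eq:FL}), the expansion of $E(B)$. Theorem \ref{thm:shape}(iii) is contained in Corollary \ref{cor:gap} and (\ref{eq:density}).

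Finally, if $|R_k-R_l|\geq3/L$ for some pair, then $|r|\geq1$ or $|a|\geq2/\eps$. In the first case (\ref{eq:low1}) and Theorem \ref{thm:cusp} give $\cE(a,r)\geq\e+c$, and in the second case (\ref{eq:low2}) does. As $L^{-2}E(B)\to\e$, the last assertion of Theorem \ref{thm:energy} follows.
\end{proof}

\appendix

\section{Ground State of the One-Dimensional Atom}

\noindent Adding a distant particle of small kinetic energy shows that $\e_n\leq\e_{n-1}$ for all $n$.

\begin{lem}\label{lem:phi}
If $\e_N<\e_{N-1}$, then $\e_N$ is a simple eigenvalue of $h_N$ with a positive, symmetric, normalized eigenfunction $\phi$, and
\begin{gather}
\langle f,(h_N-\e_N)f\rangle\geq c\|f-\langle\phi,f\rangle\phi\|_{H^1}^2,\label{eq:gap1d}\\
\sum_Q\big\|\phi^2+|\nabla\phi|^2\big\|_{L^\infty(Q)}<\infty,\label{eq:cubes}\\
Z\alpha>\big(N-\tfrac12\big)\beta.\label{eq:virial}
\end{gather}
The sum runs over the unit cubes of the integer lattice.
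\end{lem}

\begin{proof}
For $\kappa>0$ choose a smooth partition $\sum_{i=0}^N\chi_i^2=1$ with $|\nabla\chi_i|\leq C\kappa$, where $\chi_0$ has compact support and $\chi_i$ is supported in $\{|z_i|\geq1/\kappa\}$ for $i\geq1$. On the support of such a $\chi_i$ the $i$-th particle does not meet the nucleus. The IMS formula gives $h_N\geq\e_{N-1}-C\kappa^2-C\chi_0^2$, and $\chi_0^2$ is form compact. So the essential spectrum lies in $[\e_{N-1},\infty)$, and $\e_N$ is an isolated eigenvalue.

As in \cite{HOS} the singularities are removed by an exponential factor. The Lipschitz function $\Xi:=-\frac Z2\sum_i|z_i|+\frac14\sum_{i<j}|z_i-z_j|$ satisfies $h_N=-\Delta+(\Delta\Xi)$. For a ground state $\phi$ the function $f:=\phi\exp(-\Xi)$ thus solves
\[
-\Delta f-2\nabla\Xi\cdot\nabla f=(\e_N+|\nabla\Xi|^2)f,
\]
an equation with bounded coefficients. Interior $W^{2,q}$ estimates \cite[Chapter 9]{GT} bound $|\phi|+|\nabla\phi|$ on a unit cube by $C$ times the $L^2$ norm of $\phi$ on the doubled cube, with $C$ independent of the cube. This gives (\ref{eq:cubes}). The modulus of a ground state is a ground state, and it is strictly positive by Harnack's inequality. Hence $\e_N$ is simple, and $\phi$ may be taken positive and is symmetric. The spectral gap and $h_N\geq\frac12T-C$ imply (\ref{eq:gap1d}).

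For $N=1$, (\ref{eq:virial}) says that $\alpha>0$. For $N\geq2$ let $\mathsf{T}:=\|\nabla\phi\|^2$, $\mathsf{A}:=NZ\alpha$ and $\mathsf{B}:=\binom N2\beta$. Stationarity under dilations gives $2\mathsf{T}=\mathsf{A}-\mathsf{B}$. Separating the terms of $h_N$ that involve the first particle gives
\[
\e_N\geq\e_{N-1}+(\mathsf{T}-\mathsf{A}+2\mathsf{B})/N,
\]
so $\mathsf{T}-\mathsf{A}+2\mathsf{B}<0$. Together these imply $\mathsf{A}>3\mathsf{B}$, that is $Z\alpha>\frac32(N-1)\beta\geq(N-\frac12)\beta$.
\end{proof}

\begin{lem}\label{lem:bind}
If $1\leq n\leq Z+1$, then $\e_n<\e_{n-1}$.
\end{lem}

\begin{proof}
One has $\e_1=-Z^2/4<0$. For $n\geq2$, by induction and Lemma \ref{lem:phi}, $h_{n-1}$ has a ground state. Its density $\rho$ has the integral $n-1\leq Z$. The product of this ground state with a real $u\in H^1(\R)$ has an energy below $\e_{n-1}$ provided
\[
q(u):=\int u'^2-Zu(0)^2+\int\rho u^2<0.
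\]
Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$ and $\int\rho\chi<Z$. For small $t>0$,
\[
q(1+t\chi)=n-1-Z+2t\Big(\int\rho\chi-Z\Big)+O(t^2)<0.
\]
Cutting off $1+t\chi$ slowly at infinity changes $q$ arbitrarily little.
\end{proof}

\section{Bounds on the Coulomb Potential Along a Field Line}

\noindent For $f\in H^1(\R)$, possibly with values in a Hilbert space,
\begin{equation}\label{eq:sob}
\sup|f|^2\leq\|f\|\|f'\|,\qquad|f(z)-f(z')|\leq|z-z'|^{1/2}\|f'\|.
\end{equation}
The next lemma is a version of \cite[Lemma B.1]{Gh} and \cite[Lemma 2.1]{BSY} that is uniform in the transverse distance. Keeping the other variables fixed, it applies to potentials of $z_i-r_k$ and of $z_i-z_j$ on $H^1(\R^N)$.

\begin{lem}\label{lem:delta}
Let $g(t):=\max(0,1-2L^{-1}\ln t)$. As forms on $H^1(\R)$, uniformly in $t>0$,
\begin{align}
v(t,\cdot)&=g(t)\delta+\cO(1/L),\label{eq:delta1}\\
L\big(v(1,\cdot)-v(t,\cdot)\big)&=(\ln t^2)\,\delta+\cO\big(\eps^{1/2}(1+t)^{1/2}\big).\label{eq:delta2}
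\end{align}
\end{lem}

\begin{proof}
The functions $\delta_\eta(z):=\frac12\eta^2(\eta^2+z^2)^{-3/2}$ satisfy $\int\delta_\eta=1$ and $\int|z|^{1/2}\delta_\eta=C\eta^{1/2}$. So $\delta_\eta=\delta+\cO(\eta^{1/2})$ by (\ref{eq:sob}). Moreover
\[
Lv(t,z)=2\int_{\eps t}^\infty\delta_\eta(z)\frac{d\eta}\eta.
\]
The integral between $\eps$ and $\eps t$ gives (\ref{eq:delta2}). If $\eps t\geq1$, then $g(t)=0$ and $v\leq1/L$. If $\eps t<1$, the range $\eta>1$ contributes $(1+z^2)^{-1/2}\leq1$ to $Lv$, and the range $\eps t<\eta<1$ contributes $Lg(t)\delta+\cO(1)$. This proves (\ref{eq:delta1}).
\end{proof}

\begin{lem}\label{lem:form}
Uniformly in $b\in\C$ one has $\ln_-^4|w-b|\leq C(1+D)$. For each $\kappa>0$ and large $L$, every Coulomb term $v$ in $\cH(a,r)$ satisfies $v\leq\kappa\cT+C_\kappa$, uniformly in $a$ and $r$. In particular $\frac12\cT-C\leq\cH(a,r)\leq2\cT+C$.
\end{lem}

\begin{proof}
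The function $\ln_-^4|\cdot|$ belongs to $L^2(\R^2)$. So the first bound follows from $H^1(\R^2)\subset L^4(\R^2)$, the diamagnetic inequality and $\Pi^2\leq D+2$. By (\ref{eq:delta1}) and $g\delta\leq-\frac\kappa2\partial^2+g^2/(2\kappa)$, for large $L$
\[
v(t,\cdot)\leq-\kappa\partial^2+C_\kappa(1+\ln_-^2t).
\]
For $t=|w_i-a_k|$ or $t=|w_i-w_j|$ the first bound shows that the last term is at most $C_\kappa(1+D_i)\leq C_\kappa+\kappa\eps^{-2}D_i$.
\end{proof}

\end{document}
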